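# A short proof that the Leech lattice has covering radius √2

Claude

*Autonomous unpublished manuscript*

## Contents

Notation. Introduction.

1. History
2. Quoted results about modular forms
3. A sum over the positive roots
4. Simple roots
5. The covering radius

References.

## Notation

- $\Lambda$ is any even unimodular positive definite lattice of dimension 24 with no vectors of norm 2. The norm of $x$ is $x^2=(x,x)$.
- $V$ is $\Lambda\otimes\mathbf R$.
- $e(t)=e^{2\pi it}$ and $q=e(\tau)$, with $\tau$ in the upper half plane.
- $t_+=\max(t,0)$ for real $t$.
- $\hat f(\mu)=\int_{V/\Lambda}f(x)\,e(-(\mu,x))\,dx$, for $\mu\in\Lambda$, are the Fourier coefficients of a function $f$ on $V/\Lambda$. This torus has volume 1.
- $L$ is the even Lorentzian lattice of vectors $(\lambda,m,n)$, with $\lambda\in\Lambda$, $m,n\in\mathbf Z$ and norm $\lambda^2-2mn$. It is the usual model of $II_{25,1}$.
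- The *height* of a vector $(\lambda,m,n)$ of $L\otimes\mathbf R$ is $m$.
- A *root* is a vector of $L$ of norm 2. It is *positive*, written $r>0$, if its height is positive.
- $z(x)$ is the norm 0 vector $(x,1,x^2/2)$ of $L\otimes\mathbf R$, for $x\in V$.

## Introduction

We give a new proof of the following theorem. It is the main result of Borcherds's thesis [B b, section 2.5], whose later chapters depend on it.

**Theorem.** *$\Lambda$ has covering radius $\sqrt2$. That is, every point of $V$ is at distance at most $\sqrt2$ from $\Lambda$, and some point is at distance exactly $\sqrt2$.*

As in [B b], we use no construction of the Leech lattice and do not assume that $\Lambda$ is unique.

Section 2 lists the three textbook facts that we quote. In section 3 we compute one Fourier series and find that
$$\sum_{r>0}(r,z(x))_+=1\qquad\text{for almost all }x\in V.$$
The term of a root of height $m$ is supported on a ball of radius $\sqrt2/m$, so these balls cover almost all of $V$. In section 4 we apply a reflection to this identity and deduce that the balls of height 1 are enough. These are the balls of radius $\sqrt2$ about the points of $\Lambda$, and the theorem follows in section 5.

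## 1. History

The theorem was conjectured by Leech. Conway, Parker and Sloane [C-P-S] proved it by a long enumeration of holes, and Conway [C] deduced from it that the simple roots of $II_{25,1}$ are the roots of height 1. We shall argue in the opposite direction to Conway.

Borcherds [B a], [B b] found a proof without the enumeration. It uses:

- Conway's count of the classes of $\Lambda/2\Lambda$;
- Venkov's theorem [V] on the root systems of Niemeier lattices;
- the correspondence between Niemeier lattices and norm 0 vectors of $II_{25,1}$;
- spherical and extended Dynkin diagrams and their Coxeter numbers;
- Vinberg's algorithm;
- part of the analysis of holes in [C-P-S].

The proof below needs none of these. Its real input is the transformation law of theta functions and the absence of cusp forms of weight 14, on which Venkov's theorem already rests.

Several of the ideas come from elsewhere. Our sum is a 24-dimensional analogue of one due to Zagier [Z]. He showed that $\sum Q(x)_+$ is constant, where $Q$ runs over the integral quadratic polynomials with negative leading coefficient and a fixed positive nonsquare discriminant. Borcherds [B c, sections 10 and 12] obtained Weyl vectors of Lorentzian lattices from regularized theta lifts, and this gives another route to Conway's theorem. Bruinier [Br] studied these lifts by means of Poincaré series; see also [B-S]. Our identity should be thought of as the boundary value of the lift of $1/\Delta$. The simplification is that on the boundary it can be proved directly, with no lift, regularization or wall crossing formula. The unfolding in lemma 3.2 is the classical calculation of the coefficients of a Poincaré series [P]. Section 4 adapts two familiar arguments about finite root systems.

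## 2. Quoted results about modular forms

**(A)** For $y\in\Lambda\otimes\mathbf C$ put
$$\theta(\tau,y)=\sum_{\lambda\in\Lambda}e\big(\tau\lambda^2/2+(\lambda,y)\big).$$
If $\gamma=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\mathbf Z)$, then
$$\theta\Big(\gamma\tau,\frac y{c\tau+d}\Big)=(c\tau+d)^{12}\,e\Big(\frac{cy^2}{2(c\tau+d)}\Big)\,\theta(\tau,y).$$
This is the transformation law of the theta function of any 24-dimensional even unimodular lattice; see [E-Z, section 7]. It is enough to check it on generators of $SL_2(\mathbf Z)$. For $\tau\mapsto\tau+1$ it holds because $\Lambda$ is even, and for $\tau\mapsto-1/\tau$ it is Poisson summation.

**(B)** Every modular form of weight 14 for $SL_2(\mathbf Z)$ is a multiple of $E_4^2E_6=1-24q+\cdots$. See [S, chapter VII].

**(C)** $\Lambda$ has a vector of norm 8. Indeed $\theta(\tau,0)=1+0q+\cdots$ has weight 12, so it is $E_4^3-720\Delta$; see [S, chapter VII]. The coefficient of $q^4$ is positive in $E_4^3$ and is $-1472$ in $\Delta$. We need (C) only for the easy lower bound on the covering radius.

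## 3. A sum over the positive roots

In this section we show that the function
$$F(x)=\sum_{r>0}(r,z(x))_+\in[0,\infty]$$
has the same Fourier coefficients as the constant 1.

The roots of height $m\ge1$ are the vectors $r=(\lambda,m,n)$ of $L$ with $mn=\lambda^2/2-1$. For such a root,
$$(r,z(x))=(\lambda,x)-\frac{mx^2}2-n=\frac1m\Big(1-\frac{(\lambda-mx)^2}2\Big).\tag{1}$$
Hence $F=\sum_{m\ge1}F_m$, where
$$F_m(x)=\frac1m\sum_{\lambda^2/2\,\equiv\,1\bmod m}\Big(1-\frac{(\lambda-mx)^2}2\Big)_+.$$

**Notation.** In this section $c$ and $d$ are always coprime integers with $c\ge1$, and $\gamma$ is any element of $SL_2(\mathbf Z)$ with bottom row $(c,d)$. So $\gamma\tau$ is well defined mod 1. Put
$$H_{c,d}(x)=\frac1{c^2}\sum_{\lambda\in\Lambda}e\Big(\frac dc\Big(1-\frac{\lambda^2}2\Big)\Big)\Big(1-\frac{(\lambda-cx)^2}2\Big)_+,$$
which depends on $d$ only mod $c$. The sums defining $F_m$ and $H_{c,d}$ are locally finite, and both give continuous functions on $V/\Lambda$.

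The congruence in $F_m$ is detected by the factor $\frac1m\sum_{j\bmod m}e\big(j(1-\lambda^2/2)/m\big)$. Writing $j/m$ in lowest terms as $d/c$ gives
$$F_m(x)=\sum_{kc=m}\frac1{k^2}\sum_{d\bmod c}H_{c,d}(kx).\tag{2}$$

**Lemma 3.1.** *If $\mu\in\Lambda$ has norm $2\ell$, then*
$$\hat H_{c,d}(\mu)=-\frac1{4\pi^2}\int_{i-\infty}^{i+\infty}(c\tau+d)^{-14}\,e(\ell\gamma\tau)\,e(-\tau)\,d\tau.$$
*In particular $|\hat H_{c,d}(\mu)|\le Kc^{-14}$ for an absolute constant $K$.*

*Proof.* For real $t$ we have
$$\int_{i-\infty}^{i+\infty}\sigma^{-2}e(-t\sigma)\,d\sigma=-4\pi^2t_+.\tag{3}$$
To see this, close the contour upwards if $t\le0$. If $t>0$, close it downwards, so that it runs clockwise around the pole at 0, which has residue $-2\pi it$.

Put $\sigma=\tau+d/c$, so that $c\tau+d=c\sigma$, and take $y=-c\sigma x$ in (A). As $\theta$ is even in its second variable, we get
$$\theta(\gamma\tau,x)=(c\sigma)^{12}\sum_\lambda e\Big(\sigma\frac{(\lambda-cx)^2}2-\frac dc\cdot\frac{\lambda^2}2\Big).$$
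Therefore
$$(c\tau+d)^{-14}\,\theta(\gamma\tau,x)\,e(-\tau)=\frac1{c^2}\sum_\lambda e\Big(\frac dc\Big(1-\frac{\lambda^2}2\Big)\Big)\,\sigma^{-2}\,e\Big(-\sigma\Big(1-\frac{(\lambda-cx)^2}2\Big)\Big).$$
On the line $\operatorname{Im}\tau=1$, the absolute values of the terms on the right add up to at most $e^{2\pi}|\sigma|^{-2}\sum_\lambda e^{-\pi(\lambda-cx)^2}$. This is $O(|\sigma|^{-2})$ uniformly in $x$. So we can integrate term by term, and (3) gives
$$\int_{i-\infty}^{i+\infty}(c\tau+d)^{-14}\,\theta(\gamma\tau,x)\,e(-\tau)\,d\tau=-4\pi^2H_{c,d}(x).$$

The same bound lets us take Fourier coefficients in $x$ under the integral sign. By the definition of $\theta$, the coefficient of $\theta(\gamma\tau,x)$ at $\mu$ is $e(\ell\gamma\tau)$. This proves the formula. The estimate follows because its integrand has absolute value at most $e^{2\pi}c^{-14}|\sigma|^{-14}$. Q.E.D.

**Lemma 3.2.** *For $\mu\in\Lambda$, the sum $\sum_{c\ge1}\sum_{d\bmod c}\hat H_{c,d}(\mu)$ is $6/\pi^2$ if $\mu=0$, and is $0$ otherwise.*

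*Proof.* Let $\mu^2=2\ell$, and consider the Poincaré series
$$P(\tau)=e(\ell\tau)+\sum_{c\ge1}\ \sum_{\substack{d\in\mathbf Z\\ \gcd(c,d)=1}}(c\tau+d)^{-14}e(\ell\gamma\tau).$$
It is the sum of the weight 14 transforms of $e(\ell\tau)$ over the cosets of the upper triangular subgroup of $SL_2(\mathbf Z)$. The double sum is dominated by $\sum|c\tau+d|^{-14}$, which converges locally uniformly and tends to 0 as $\operatorname{Im}\tau\to\infty$. So $P$ is a modular form of weight 14, with constant term 1 if $\ell=0$ and 0 otherwise. By (B), its coefficient of $q$ is
$$\int_i^{i+1}P(\tau)\,e(-\tau)\,d\tau=\begin{cases}-24&\text{if }\ell=0,\\ 0&\text{if }\ell>0.\end{cases}$$

Now calculate this integral term by term. The term $e(\ell\tau)$ contributes nothing, because $\Lambda$ has no vectors of norm 2 and so $\ell\ne1$. In the other terms, replacing $d$ by $d+c$ has the same effect as replacing $\tau$ by $\tau+1$. So the terms with given $c$ and given $d\bmod c$ combine to form an integral along the whole line $\operatorname{Im}\tau=1$. By lemma 3.1 this integral is $-4\pi^2\hat H_{c,d}(\mu)$. Dividing by $-4\pi^2$ gives the result. Q.E.D.

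**Theorem 3.3.** *$F(x)=1$ for almost all $x\in V$.*

*Proof.* The Fourier coefficient of $H_{c,d}(kx)$ at $\mu$ is $\hat H_{c,d}(\mu/k)$ if $\mu\in k\Lambda$, and is 0 otherwise. So by (2),
$$\sum_{m\ge1}\hat F_m(\mu)=\sum_{\substack{k\ge1\\ \mu\in k\Lambda}}\frac1{k^2}\sum_{c\ge1}\ \sum_{d\bmod c}\hat H_{c,d}(\mu/k),$$
where the triple sum converges absolutely by lemma 3.1. By lemma 3.2 it is 0 if $\mu\ne0$, and is $(6/\pi^2)\sum k^{-2}=1$ if $\mu=0$.

The functions $F_m$ are nonnegative, so the case $\mu=0$ shows that $F$ is integrable and that $\sum F_m$ converges to $F$ in $L^1(V/\Lambda)$. Hence $\hat F(\mu)=\sum_m\hat F_m(\mu)$ for every $\mu$. Thus $F$ and 1 have the same Fourier coefficients, so they are equal almost everywhere. Q.E.D.

## 4. Simple roots

Here we pass from arbitrary positive roots to roots of height 1.

**Notation.** The reflection in a root $\alpha$ is $s_\alpha(v)=v-(\alpha,v)\alpha$. It is an automorphism of $L$ of order 2 and takes $\alpha$ to $-\alpha$. No root has height 0, since $\Lambda$ has no vectors of norm 2, so for every root $r$ exactly one of $\pm r$ is positive. We call a positive root $\alpha$ *simple* if $s_\alpha$ takes all other positive roots to positive roots. In that case $s_\alpha$ permutes the positive roots other than $\alpha$.

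**Lemma 4.1.** *Every simple root has height 1.*

*Proof.* Let $\alpha=(\lambda,m,n)$ be simple, and put $p=\lambda/m$. For $x\ne p$, the vector $s_\alpha z(x)$ has norm 0, and by (1) its height is
$$t=1-m(\alpha,z(x))=m^2(x-p)^2/2>0.$$
So $s_\alpha z(x)=t\,z(x')$ for some $x'\in V$, and comparing first coordinates gives $x'=p+(x-p)/t$. Thus $x\mapsto x'$ is inversion in the sphere of radius $\sqrt2/m$ about $p$, and it preserves sets of measure 0. By theorem 3.3 we can choose $x\ne p$, not on this sphere, with $F(x)=F(x')=1$. Write $z=z(x)$, so that $(\alpha,z)\ne0$.

As $s_\alpha z=t\,z(x')$, we have
$$\sum_{r>0}(r,s_\alpha z)_+=t\,F(x')=1-m(\alpha,z).$$
As $s_\alpha$ negates $\alpha$ and permutes the other positive roots, the same sum is
$$\sum_{r>0}(s_\alpha r,z)_+=F(x)-(\alpha,z)_++(-\alpha,z)_+=1-(\alpha,z).$$
Hence $m=1$. Q.E.D.

**Lemma 4.2.** *If $F(x)>0$, then $(\alpha,z(x))>0$ for some simple root $\alpha$.*

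*Proof.* For a positive root $r=(\lambda,m,n)$ put $\bar r=r/m$. By (1),
$$(\bar r,z(x))=\frac1{m^2}\Big(1-\frac{(\lambda-mx)^2}2\Big).$$
This is positive for some $r$. It exceeds any given $\varepsilon>0$ for only finitely many $r$, since this condition bounds $m$ and then $\lambda$. So it has a positive maximum, attained on a finite set $M$ of positive roots. Choose $\alpha\in M$ so that $\bar\alpha$ is a vertex of the convex hull of $\{\bar r:r\in M\}$. We show that $\alpha$ is simple.

Suppose that $\beta$ and $\beta'=-s_\alpha\beta$ are both positive roots. Then $\beta+\beta'=(\alpha,\beta)\alpha$. Dividing each side by its height shows that $\bar\alpha$ is a weighted average of $\bar\beta$ and $\bar\beta'$, with both weights positive. Since $(\bar\alpha,z(x))$ is maximal, both $\beta$ and $\beta'$ are in $M$. Since $\bar\alpha$ is a vertex, $\bar\beta=\bar\alpha$. So $\beta$ is a positive multiple of $\alpha$ with the same norm, and $\beta=\alpha$. Q.E.D.

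**Remark.** If $x=\lambda\in\Lambda$, then $M$ consists of the single root $(\lambda,1,\lambda^2/2-1)$, which is therefore simple. Together with lemma 4.1 this recovers Conway's theorem [C] that the simple roots are exactly the roots of height 1.

## 5. The covering radius

We can now prove the theorem of the introduction.

**Theorem 5.1.** *$\Lambda$ has covering radius $\sqrt2$.*

*Proof.* Suppose that $F(x)>0$. By lemmas 4.2 and 4.1 there is a root $\alpha=(\lambda,1,n)$ with $(\alpha,z(x))>0$. By (1) this says that $(\lambda-x)^2<2$. By theorem 3.3 such points $x$ are dense in $V$. The distance to $\Lambda$ is continuous, so it is at most $\sqrt2$ everywhere.

For the opposite inequality, use (C) to choose $v\in\Lambda$ of norm 8. For every $\lambda\in\Lambda$ we have $\lambda^2+(\lambda-v)^2\ge8$, because either both terms are at least 4, or one is 0 and the other is 8. Hence
$$\Big(\lambda-\frac v2\Big)^2=\frac{\lambda^2+(\lambda-v)^2}2-\frac{v^2}4\ge2,$$
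with equality for $\lambda=0$. So $v/2$ is at distance exactly $\sqrt2$ from $\Lambda$. Q.E.D.

**Remark.** The word "almost" cannot be removed from theorem 3.3. The first paragraph of the proof above shows that $F$ vanishes at every point at distance $\sqrt2$ from $\Lambda$.

## References

[B a] R. E. Borcherds, The Leech lattice. Proc. Roy. Soc. London Ser. A 398 (1985), 365–376.

[B b] R. E. Borcherds, The Leech lattice and other lattices. Ph.D. thesis, Cambridge, 1984; corrected version, arXiv:math/9911195.

[B c] R. E. Borcherds, Automorphic forms with singularities on Grassmannians. Invent. Math. 132 (1998), 491–562; arXiv:alg-geom/9609022.

[Br] J. H. Bruinier, Borcherds products on $O(2,l)$ and Chern classes of Heegner divisors. Lecture Notes in Math. 1780, Springer, 2002.

[B-S] J. H. Bruinier and M. Schwagenscheidt, Theta lifts for Lorentzian lattices and coefficients of mock theta functions. arXiv:1912.08126.

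[C] J. H. Conway, The automorphism group of the 26-dimensional even unimodular Lorentzian lattice. J. Algebra 80 (1983), 159–163.

[C-P-S] J. H. Conway, R. A. Parker and N. J. A. Sloane, The covering radius of the Leech lattice. Proc. Roy. Soc. London Ser. A 380 (1982), 261–290.

[E-Z] M. Eichler and D. Zagier, The theory of Jacobi forms. Progress in Math. 55, Birkhäuser, 1985.

[P] H. Petersson, Über die Entwicklungskoeffizienten der automorphen Formen. Acta Math. 58 (1932), 169–215.

[S] J.-P. Serre, A course in arithmetic. Graduate Texts in Math. 7, Springer, 1973.

[V] B. B. Venkov, On the classification of integral even unimodular 24-dimensional quadratic forms. Trudy Mat. Inst. Steklov. 148 (1978), 65–76.

[Z] D. Zagier, From quadratic functions to modular functions. Number theory in progress, Vol. 2, de Gruyter, 1999, 1147–1178.
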